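# Retrieval limit and optimal plasticity strength of the Hopfield network with plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze retrieval in a Hopfield network whose couplings receive an online Hebbian update. The benefit of this plasticity, and its optimal strength, have so far been obtained by solving dynamical mean-field theory (DMFT) numerically. We prove that the DMFT is exact and that all its kernels are nonnegative. From this we derive an explicit upper bound on the retrieval overlap, valid at every time and load and for every plasticity strength, timescale and gain. We then prove that high-gain plastic networks attain the bound asymptotically in three limits, which gives the optimal strength and the maximal load in closed form. At small load $\alpha$, coupling amplitude $g$ and initial overlap $M^0$, the optimal strength is $g\alpha\operatorname{artanh}M^0$, and it multiplies the error rate by $\sqrt{1-(M^0)^2}$. For accurate cues, plasticity raises the maximal load by a factor of up to four. At large load, it still improves the cue, with the best possible exponent.

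## I. Introduction

The classical theory of associative memory holds the couplings fixed while a pattern is recalled [1,2]. It explains the storage capacity and the transient approach to a memory above capacity [3]. It also gives the load $1/[2\ln(1/\delta)]$ at which a small error rate $\delta$ can be maintained, the counterpart of the $N/(2\ln N)$ law for exact recall [4].

A different class of models lets Hebbian synapses change together with the neurons [5,6]. Del Gaudio, Ghimenti and Ganguli added such synapses to a Hopfield network and found that they trap transient retrieval, which they called a trampoline mechanism [7]. Hara and Kabashima derived a discrete-time DMFT by the generating-functional method [8]. Its numerical solution showed that moderate plasticity enlarges the basin of attraction, while strong plasticity imprints the cue. They left the analytical characterization of the optimal strength open.

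Parameter scans cannot tell how much plasticity could achieve at best. Two older lines of work suggest where an answer may lie. Neuronal hysteresis is known to improve recall [9,10], and Meilijson and Ruppin used the cue as a Bayesian prior during the first two updates [11]. Separately, first-order algorithms for a rank-one matrix in Wigner noise obey a bound given by a scalar Bayesian recursion [12,13]. We borrow that recursion and the idea of an induction on the mean-square error. The Wigner argument does not itself apply to Hebbian couplings, because their crosstalk is filtered by the network's own response.

In this study, we show that for monotonic neurons and Hebbian plasticity this filtering can only hurt. The result is a bound on retrieval for the entire model of Ref. [8]. We then determine the plasticity that attains it in three asymptotic regimes.

Section II defines the model, and Sec. III proves the bound. Section IV gives the optimal plasticity strength, and Sec. V discusses the scope of the results. Longer proofs are in the appendices.

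## II. Model Setup

We use the network of Ref. [8],

$$
x_i^{t+1}=\nu x_i^t+\gamma\sum_{j\ne i}(J_{ij}+A_{ij}^t)\,\phi(x_j^t),\qquad \nu=1-\gamma,\quad \phi(x)=\tanh(cx), \tag{1}
$$

$$
J_{ij}=\frac gN\sum_{\mu=1}^P\xi_i^\mu\xi_j^\mu,\qquad A_{ij}^{t+1}=\rho A_{ij}^t+\frac\beta N\phi(x_i^t)\phi(x_j^t),\qquad A^0=0. \tag{2}
$$

The $\xi_i^\mu$ are independent uniform signs, and $P/N\to\alpha\in(0,\infty)$. The plasticity has strength $k_A$ and timescale $\tau_A$, with $\rho=1-\gamma/\tau_A$ and $\beta=k_A(1-\rho)$. We assume $g,c>0$, $k_A\ge0$ and $0<\gamma\le\min(1,\tau_A)$.

The cue is $x_i^0=\sigma_i\xi_i^1$, where the $\sigma_i$ are independent signs of mean $M^0\in(0,1)$. The readout overlap is $M^t=\lim_{N\to\infty} N^{-1}\sum_i\xi_i^1\operatorname{sign}x_i^t$. We write

$$
\delta^t=\frac{1-M^t}{2},\qquad \epsilon=\frac{1-M^0}{2},\qquad \omega=\operatorname{artanh}M^0,
$$

and $\Phi$ is the standard normal distribution function.

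For a target $M_{\rm th}\in(M^0,1)$, let $\alpha^*(M^0,M_{\rm th})$ be the supremum of the loads at which $M^t\ge M_{\rm th}$ for some time and some choice of $(k_A,\tau_A,g,c,\gamma)$. It dominates the optimized load measured in Ref. [8].

## III. DMFT Analysis

### A. Closed DMFT Equations

Choose the gauge $\xi_i^1=1$ and write $\phi^t=\phi(x^t)$. The effective single-site process is

$$
x^{t+1}=\nu x^t+\gamma\Big[g y^t+\sum_{s<t}\Gamma(t,s)\phi^s\Big],\qquad x^0=\sigma, \tag{3}
$$

$$
y=m+\sqrt\alpha\,B\zeta,\qquad B=(I-R)^{-1}. \tag{4}
$$

Here $\zeta\sim\mathcal N(0,Q)$ is independent of $\sigma$, and

$$
\begin{gathered}
m^t=\langle\phi^t\rangle,\qquad Q(t,s)=\langle\phi^t\phi^s\rangle,\qquad R(t,s)=\langle\partial\phi^t/\partial y^s\rangle,\\
\Gamma(t,s)=\Lambda(t,s)+\beta\rho^{t-1-s}Q(t,s),\qquad \Lambda=\alpha g(B-I).
\end{gathered} \tag{5}
$$

The matrix $R$ is strictly lower triangular, so these equations are solved forward in time. They are the equations of Ref. [8], with $R=gG$ and $\eta=g(y-m)$.

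**Proposition 1.** For each fixed $T$, the matrix $Q$ on times $0,\dots,T$ is positive definite. The empirical law of $(x_i^0,\dots,x_i^T)$ converges almost surely to the law of the process (3), and $M^T=\langle\operatorname{sign}x^T\rangle$.

Appendix A deduces this from a known state-evolution theorem. The results below therefore concern the network itself.

### B. Positivity of the Feedback Kernels

With $\Gamma$ held fixed, Eq. (3) defines a map $x^t=X^t(\sigma,y)$ that is odd in the pair $(\sigma,y)$. Inequalities between vectors or matrices are understood entrywise.

**Lemma 1.** At all times, $m\ge0$, $R\ge0$, $B\ge I$, $Q(t,s)\ge m^tm^s$ and $\Gamma\ge0$. Every $X^t$ is nondecreasing in $(\sigma,y)$.

*Proof.* The claims hold at time 0. Assume them up to time $t$. Then Eq. (3) makes $X^{t+1}$ nondecreasing, so $R(t+1,s)\ge0$ and $B=I+R+R^2+\cdots\ge I$.

The noise $y'=y-m$ is symmetric in law. Monotonicity and oddness therefore give

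$$
m^{t+1}\ge\langle\phi(X^{t+1}(\sigma,y'))\rangle=\frac{M^0}{2}\big\langle\phi(X^{t+1}(1,y'))-\phi(X^{t+1}(-1,y'))\big\rangle\ge0 .
$$

The covariance $\alpha BQB^{\mathsf T}$ of $(y^0,\dots,y^t)$ has nonnegative entries. By Pitt's theorem [14], such a Gaussian vector is associated: any two bounded nondecreasing functions of it have nonnegative covariance. Adjoining the independent variable $\sigma$ preserves this property [15]. Hence $Q(t+1,s)\ge m^{t+1}m^s$, and $\Gamma(t+1,s)\ge0$ follows from Eq. (5). ∎

In particular, the sign changes in the numerical Onsager kernel of Ref. [8] are numerical artifacts, as its authors suggested.

### C. Upper Bound on the Retrieval Overlap

Consider estimating a uniform sign $\xi$ from a cue $\xi\sigma$ and an observation $\sqrt\lambda\,\xi+Z$, with $Z\sim\mathcal N(0,1)$. Given $\xi=1$, half the posterior log-odds is $\omega\sigma+\lambda+\sqrt\lambda Z$. The minimal error probability is thus

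$$
\mathcal E(\lambda)=(1-\epsilon)\,\Phi\Big(-\sqrt\lambda-\frac{\omega}{\sqrt\lambda}\Big)+\epsilon\,\Phi\Big(-\sqrt\lambda+\frac{\omega}{\sqrt\lambda}\Big). \tag{6}
$$

The minimal mean-square error is $1-F(\lambda)$, where

$$
F(\lambda)=\langle\tanh(\omega\sigma+\lambda+\sqrt\lambda Z)\rangle .
$$

Both errors are nonincreasing in $\lambda$, because an estimator can always add noise. Define

$$
q_0=F(0)=(M^0)^2,\qquad q_{t+1}=F(q_t/\alpha).
$$

This sequence increases to the smallest fixed point $q_*<1$.

**Theorem 1.** For all admissible parameters and all $t\ge0$,

$$
\delta^{t+1}\ \ge\ \mathcal E(q_t/\alpha)\ \ge\ \mathcal E(q_*/\alpha)\ \ge\ \mathcal E(1/\alpha). \tag{7}
$$

*Proof.* We prove along the way that

$$
(w\cdot m)^2\le q_t\,w^{\mathsf T}Qw\qquad\text{for all }w=(w_0,\dots,w_t)\ge0. \tag{8}
$$

At $t=0$ this is an equality. Assume it at time $t$, and restrict all vectors to times $0,\dots,t$.

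*Step 1: raising the signal.* Let $w$ maximize $2w\cdot m-w^{\mathsf T}Qw$ over $w\ge0$, and put $\tilde m=Qw$. The optimality conditions are $\tilde m\ge m$ and $w\cdot\tilde m=w\cdot m$. Therefore

$$
\tilde q:=\tilde m^{\mathsf T}Q^{-1}\tilde m=w^{\mathsf T}Qw=w\cdot m,
$$

and Eq. (8) gives $\tilde q\le q_t$. By Lemma 1, $B\tilde m\ge\tilde m\ge m$. Consequently

$$
y\le\tilde y:=B(\tilde m+\sqrt\alpha\,\zeta).
$$

*Step 2: comparison with the scalar problem.* Let $\psi(\sigma,y)\in[-1,1]$ be odd, and nondecreasing in $y$. Draw an independent uniform sign $\xi$ and reveal $\xi\sigma$ and $Y=\xi(\tilde m+\sqrt\alpha\zeta)$.

The statistic $\tilde m^{\mathsf T}Q^{-1}Y$ is sufficient for $Y$, and it reduces this experiment to the scalar one with $\lambda=\tilde q/\alpha$. By oddness, $\psi(\xi\sigma,BY)=\xi\psi(\sigma,\tilde y)$. This is an estimator of $\xi$, so it cannot beat the minimal errors. Using also $\psi(\sigma,y)\le\psi(\sigma,\tilde y)\le1$, we obtain

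$$
\langle\psi(\sigma,y)\rangle\le1-2\mathcal E(q_t/\alpha),\qquad \big\langle(1-\psi(\sigma,y))^2\big\rangle\ge1-q_{t+1}. \tag{9}
$$

The choice $\psi=\operatorname{sign}X^{t+1}$ proves Eq. (7).

*Step 3: closing the induction.* For any $w=(w_0,\dots,w_{t+1})\ge0$, the function $\Psi=\sum_sw_s\phi(X^s)$ is odd and nondecreasing. Clipping it to $[-1,1]$ does not increase $(1-\Psi)^2$. The second inequality in Eq. (9) therefore yields

$$
2w\cdot m-w^{\mathsf T}Qw\le q_{t+1}.
$$

Maximizing over positive multiples of $w$ gives Eq. (8) at time $t+1$. ∎

Let $\lambda_{\rm th}$ be the smallest solution of $1-2\mathcal E(\lambda)=M_{\rm th}$. Reaching the target requires $q_*/\alpha\ge\lambda_{\rm th}$. Since $F(\lambda)\ge\alpha\lambda$ for $\lambda\le q_*/\alpha$, we conclude that

$$
\alpha^*(M^0,M_{\rm th})\le F(\lambda_{\rm th})/\lambda_{\rm th}<1/\lambda_{\rm th}. \tag{10}
$$

Take, for example, $M^0=0.5$ and the two targets of Ref. [8]. Normal tables give $\mathcal E(1/0.29)>0.026$ and $\mathcal E(10)>0.0006$. Hence $\alpha^*<0.29$ for $M_{\rm th}=0.95$, and $\alpha^*<0.10$ for $M_{\rm th}=0.999$.

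The proof applies unchanged to any smooth, bounded, odd, strictly increasing Lipschitz activation. It also allows $\beta\rho^{t-1-s}$ to be replaced by arbitrary nonnegative weights. Thus neither a time-dependent strength nor a mixture of timescales can beat Eq. (7). Monotonicity is essential to the argument: error-free readout at positive load, which Eq. (7) forbids, has been reported for nonmonotonic neurons [16].

## IV. Optimal Plasticity Strength

In this section $\gamma<1$. The large parameter is $n=1/\alpha$ in Secs. IV.A and IV.B, and $n=\alpha$ in Sec. IV.C. All estimates are uniform over gains and readout times satisfying

$$
c\ge n^3,\qquad (\ln n)^2\le T\le e^n. \tag{11}
$$

Parameters not stated to vary are fixed. The proofs are in Appendices B–D.

### A. Small Load and an Arbitrary Cue

**Theorem 2.** Suppose that $\nu^t(1+gM^0)\ne gM^0$ for every integer $t$. Let $k_A=\kappa g\alpha$ with $\kappa\ge0$. As $\alpha\to0$,

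$$
\delta^T=\big[\cosh\kappa-M^0\sinh\kappa+o(1)\big]\,\Phi(-\alpha^{-1/2}). \tag{12}
$$

The hypothesis excludes only countably many values of $g$. At those values, the wrongly cued neurons land exactly on zero during the transient.

The bracket equals 1 without plasticity. It has its minimum $\sqrt{1-(M^0)^2}$ at $\kappa=\omega$, and it exceeds 1 for $\kappa>2\omega$. This is the nonmonotonic dependence on $k_A$ in explicit form.

Expanding Eq. (6) gives the same minimum:

$$
\mathcal E(1/\alpha)=\big[\sqrt{1-(M^0)^2}+o(1)\big]\Phi(-\alpha^{-1/2}).
$$

By Theorem 1, no choice of parameters or readout time does better asymptotically. Thus, for every $\tau_A$,

$$
k_A^{\rm opt}=g\alpha\operatorname{artanh}M^0 . \tag{13}
$$

Inverting the error formula shows that, as $M_{\rm th}\to1$,

$$
\frac1{\alpha^*}=\frac1{\alpha_0}+\ln\big[1-(M^0)^2\big]+o(1), \tag{14}
$$

where $\alpha_0$ solves $\Phi(-\alpha_0^{-1/2})=(1-M_{\rm th})/2$.

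### B. Small Load and an Accurate Cue

For $k_A$ of order one, the plastic trace competes with the relaxation of the neuron. The constant opposing field that brings a saturated neuron to zero at step $t$ is

$$
H_t=k_A+\frac{\nu^t-\gamma k_A\sum_{s<t}\nu^{t-1-s}\rho^s}{1-\nu^t}.
$$

Define

$$
H_-=\inf_{t\ge1}H_t,\qquad H_+=\inf_{t\ge1}\max(H_t,H_{t+1}),\qquad \theta_\pm=H_\pm/g .
$$

Appendix B shows that $H_-=H_+=k_A$ if $k_A=0$ or $\tau_A(1+k_A)\le1$. In all other cases, both converge as $\gamma\to0$ to the unique root $H\in(0,k_A)$ of

$$
\int_0^H\Big[\Big(1-\frac z{k_A}\Big)^{-\tau_A}-1\Big]dz=1. \tag{15}
$$

**Theorem 3.** Let $\alpha\to0$ and $M^0\to1$ with $\alpha\omega\to\vartheta\in(0,\infty)$. Put

$$
D(\theta,\theta')=\min\{(1+\theta)^2,\ 4\vartheta+(1-\theta')_+^2\}.
$$

Every limit point of $-2\alpha\ln\delta^T$ lies between $D(\theta_-,\theta_+)$ and $D(\theta_+,\theta_-)$.

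Equation (6) gives $-2\alpha\ln\mathcal E(1/\alpha)\to D(\vartheta,\vartheta)=\max_\theta D(\theta,\theta)$. The bound is therefore attained in exponent when $\theta_\pm=\vartheta$.

To express this as a load, put $\ell=-\ln\epsilon$ and $L=-\ln[(1-M_{\rm th})/2]$. Let both diverge with $\ell/L\in(0,1)$ fixed, and take $\alpha$ proportional to $1/L$. When $\theta_\pm=\theta$, Theorem 3 places the boundary between success and failure at

$$
\alpha=\frac1{2L}\min\Big\{(1+\theta)^2,\ \frac{(1-\theta)_+^2}{1-\ell/L}\Big\}. \tag{16}
$$

The first branch describes the protection of correct neurons, and the second describes the imprinting of wrong ones. For $\theta>1$, almost none of the cue errors are corrected.

The two branches meet at the optimum. Together with Theorem 1, this gives

$$
\alpha^*=\frac{2+o(1)}{(\sqrt L+\sqrt{L-\ell})^2},\qquad \theta^{\rm opt}=\frac{\sqrt L-\sqrt{L-\ell}}{\sqrt L+\sqrt{L-\ell}}. \tag{17}
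$$

The nonplastic boundary is $1/(2L)$. The gain from plasticity thus increases from one to four as $\ell/L$ increases from zero to one.

Put $H=g\theta^{\rm opt}$. The optimal strength is $k_A^{\rm opt}=H$ when $\tau_A(1+H)\le1$. Otherwise, in the limit $\gamma\to0$, it is the unique solution of Eq. (15) for $k_A$. For instance, $\tau_A=2$ gives $k_A^{\rm opt}=H(1+H)$. Strength and timescale enter only through $H$, so the optimum is a curve in the $(k_A,\tau_A)$ plane.

### C. Large Load

**Theorem 4.** Let $g=g_0/\alpha$, $k_A>0$ and $\tau_A(1+k_A)\le1$, and put $\theta=k_A/g_0$. As $\alpha\to\infty$,

$$
M^T-M^0=2\big[\sinh(\theta M^0)-M^0\cosh(\theta M^0)+o(1)\big]\,\Phi(-\theta\sqrt\alpha). \tag{18}
$$

The bracket is positive for $\theta>\omega/M^0$. The plastic network therefore returns a state strictly better than its cue at arbitrarily large load. The best exponent is approached as $k_A$ decreases to $g\alpha\,\omega/M^0$.

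Conversely, $q_*\le F(1/\alpha)\to(M^0)^2$, and Eq. (6) implies $2[\epsilon-\mathcal E(\lambda)]\le\Phi(\sqrt\lambda-\omega/\sqrt\lambda)$. For all parameters and times, Theorem 1 then gives

$$
M^t-M^0\le\exp\Big[-(1+o(1))\frac{\alpha\,\omega^2}{2(M^0)^2}\Big].
$$

The exponents agree. Hence, as $M_{\rm th}\downarrow M^0$,

$$
\alpha^*=(2+o(1))\Big(\frac{M^0}{\operatorname{artanh}M^0}\Big)^2\ln\frac1{M_{\rm th}-M^0}. \tag{19}
$$

## V. Summary and Discussion

We have bounded retrieval in the plastic Hopfield network for all parameter values and times. The bound rests on the positivity of the DMFT kernels. Equations (14) and (19) determine both ends of the curve $\alpha^*(M_{\rm th})$ for every initial overlap, and Eq. (17) gives its form for accurate cues.

These results make the trade-off found in Refs. [7,8] quantitative. The plastic trace sets a threshold that the Hebbian field must cross to overrule the cue. In each limit, the optimal threshold is the Bayesian one: $g\alpha\omega$ divided by the network's overlap at the time of the decision.

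The attainment results are narrower than the bound. They are asymptotic, they require high gain, and they cover the exponentially long window (11) rather than all times. We do not claim that the bound is tight at intermediate load or at the gain $c=2$ used in Ref. [8]. For slow plasticity at a fixed time step, Theorem 3 only brackets the threshold.

Determining $\alpha^*$ at intermediate load remains open. So does the effect of synaptic depression or nonmonotonic neurons [17], for which Lemma 1 need not hold.

## Appendix A: Validity of the Effective Single-Site Process

We use the state-evolution theorem for rectangular matrices of Ref. [18], in the following special case. Let $\Xi$ be a $(P-1)\times N$ matrix of independent uniform entries $\pm N^{-1/2}$, independent of the cue. Let $f_t(\sigma,b^0,\dots,b^{t-1})$ and $v_t(a^0,\dots,a^t)$ be Lipschitz functions applied componentwise, and iterate

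$$
a^t=\Xi f_t-\sum_{s<t}\Big\langle\frac{\partial f_t}{\partial b^s}\Big\rangle v_s,\qquad 
b^t=\Xi^{\mathsf T}v_t-\alpha\sum_{s\le t}\Big\langle\frac{\partial v_t}{\partial a^s}\Big\rangle f_s .
$$

The averages refer to centered Gaussian vectors $a$ and $b$, independent of $\sigma$, with covariances $\langle f_tf_s\rangle$ and $\alpha\langle v_tv_s\rangle$. If these covariances are nonsingular, the empirical law of $(\sigma_i,b_i^0,\dots,b_i^T)$ converges almost surely, in Wasserstein-2 distance, to that of $(\sigma,b)$.

We first check nonsingularity. We have $Q(0,0)>0$. If $Q$ is positive definite up to time $t$, then $y^t$ is a nondegenerate Gaussian variable given $\sigma$ and the earlier inputs. These determine $\phi^0,\dots,\phi^t$, whereas $\phi^{t+1}$ is strictly increasing in $y^t$. Hence $Q$ remains positive definite up to time $t+1$. The same argument shows that $x^{t+1}$ has a density.

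Now take $\Xi_{\mu i}=\xi_i^\mu\xi_i^1/\sqrt N$ for $\mu\ge2$, and choose $f_t=\phi(X^t(\sigma,m+b))$ and $v=Ba$. The covariance of $b$ is then $\alpha BQB^{\mathsf T}$, as in Eq. (4). The iteration gives $\Xi f_t=a^t+(Rv)_t=v_t$, and therefore

$$
g(\Xi^{\mathsf T}\Xi-\alpha I)f_t=gb^t+\sum_{s<t}\Lambda(t,s)f_s .
$$

It follows that $\tilde x_i^t=X^t(\sigma_i,m+b_i)$ obeys Eqs. (1) and (2) with two changes. The quantities $P/N$, $N^{-1}\sum_if_{t,i}$ and $N^{-1}\sum_if_{t,i}f_{s,i}$ are replaced by their limits, and the $O(1/N)$ diagonal of $A^t$ is included. Both changes vanish as $N\to\infty$.

The norm of $\Xi$ is almost surely bounded, and $\phi$ is bounded and Lipschitz. Induction on $t$ then gives $N^{-1}\|x^t-\tilde x^t\|^2\to0$. Since $x^t$ has a density for $t\ge1$, the readout overlap also converges. This proves Proposition 1. ∎

## Appendix B: Flipping Threshold of a Single Neuron

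Fix $k=k_A$, $\gamma$ and $\rho$, and consider

$$
x^{t+1}=\nu x^t+\gamma(h+kp^t+e^t),\qquad p^{t+1}=\rho p^t+(1-\rho)\phi^t, \tag{B1}
$$

with $x^0=\sigma$, $p^0=0$, $|e^t|\le n^{-2}$ and $c\ge n^3$.

**Lemma 2.** Let $n$ be large and $\Delta\ge n^{-3/2}$.

1. If $\sigma h\ge-H_-+\Delta$, then $\sigma x^t\ge\gamma\Delta/2$ for all $t\ge1$.
2. If $\sigma h\le-H_+-\Delta$, then $\sigma x^t<0$ for all $t\ge(\ln n)^2$.

*Proof.* By symmetry take $\sigma=1$. With $\phi\equiv1$ and $e\equiv0$, the solution is $p^t=1-\rho^t$ and $x^t=(1-\nu^t)(H_t+h)$. For large $n$, we have $k|\phi(x)-\operatorname{sign}x|\le n^{-2}$ whenever $|x|\ge\gamma n^{-3/2}/2$.

In case 1, induction gives $x^t\ge(1-\nu^t)(H_t+h-2n^{-2})\ge\gamma\Delta/2$.

In case 2, we may take $\Delta=n^{-3/2}$. Put $H'=H_++\Delta/4$, and let $t$ be the first index with $H_t,H_{t+1}\le H'$. Either the infimum defining $H_+$ is attained, or it equals $k$, which $H_t$ approaches exponentially. In both cases $t=O(\ln n)$. Since $\phi\le1$, we have $x^t,x^{t+1}\le-\gamma\Delta/2$.

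By the minimality of $t$, the solution with $\phi\equiv1$, $e\equiv0$ and $h=-H'$ is positive at step $t-1$ and nonpositive at step $t$. Its drive at step $t-1$ is thus negative, that is, $k(1-\rho^{t-1})<H'$. For the actual solution,

$$
kp^{t+1}\le k[\rho(1-\rho^t)-(1-\rho)]+n^{-2}\le k(1-\rho^{t-1})+n^{-2},
$$

where the last step uses $\rho^{t-1}(1+\rho)\le2$. While $x^s<0$, we have $p^{s+1}\le\max(p^s,0)$. The drive at every step $s\ge t+1$ is therefore at most $-3\Delta/4+2n^{-2}<0$, and $x$ stays negative. ∎

*Evaluation of the threshold.* Since $H_t\to k$, we always have $H_-\le H_+\le k$. For $k=0$, every $H_t$ is positive, so $H_\pm=0$. If $k>0$ and $\tau_A(1+k)\le1$, then $\nu-\rho\ge\gamma k$. Summing the geometric series gives $\gamma k\sum_{s<t}\nu^{t-1-s}\rho^s\le\nu^t$, so $H_t\ge k$ and $H_\pm=k$.

As $\gamma\to0$, the values $H_t$ converge to their continuous-time counterparts uniformly for $u=\gamma t$ bounded away from zero. For small $u$, they are large because $H_t\ge\nu^t/(1-\nu^t)$. Hence both $H_\pm$ tend to the largest $H$ for which the solution of

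$$
\dot x=-x-H+z,\qquad z=k(1-e^{-u/\tau_A}),\qquad x(0)=1
$$

stays nonnegative. Differentiating and using $e^u=(1-z/k)^{-\tau_A}$ gives

$$
e^u\dot x=-(1+H)+\int_0^z(1-z'/k)^{-\tau_A}dz'.
$$

The right side increases with $u$, so any stationary point of $x$ is its global minimum. This minimum equals zero exactly when $\dot x=0$ at $z=H$, which is Eq. (15). The left side of Eq. (15) increases with $H$, and it reaches 1 inside $(0,k)$ exactly when $\tau_A(1+k)>1$.

## Appendix C: Freezing of the Crosstalk Noise

We compare $\phi^t$ with a reference output $\bar\phi^t$. For Theorems 3 and 4, take $\bar\phi^t=\sigma$. For Theorem 2, let $t_1$ be the first time with $\nu^{t_1}(1+gM^0)<gM^0$. Take $\bar\phi^t=\sigma$ for $t<t_1$ and $\bar\phi^t=1$ for $t\ge t_1$.

Extend $\zeta$ to a centered Gaussian vector $(\zeta,Z_\sigma,Z_1)$, independent of $\sigma$, whose covariance is the Gram matrix of $(\phi^0,\dots,\phi^T,\sigma,1)$. Let $\bar\zeta^t$ be $Z_\sigma$ or $Z_1$ according as $\bar\phi^t$ is $\sigma$ or $1$. Define $e^t$ by rewriting Eq. (3) as

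$$
x^{t+1}=\nu x^t+\gamma(h^t+k_Ap^t+e^t), \tag{C1}
$$

where

$$
h^t=g\big(\langle\bar\phi^t\rangle+\sqrt\alpha\,\bar\zeta^t\big),\qquad p^t=(1-\rho)\sum_{s<t}\rho^{t-1-s}\langle\bar\phi^t\bar\phi^s\rangle\phi^s .
$$

**Lemma 3.** In each of the three settings and for large $n$, we have $\max_{t<T}|e^t|\le n^{-2}$ with probability at least $1-e^{-n^2}$.

*Proof.* Put $d=e^{-c_1n}$, where $c_1>0$ is a small constant. We show by induction that $\langle(\phi^s-\bar\phi^s)^2\rangle\le d^2$. This holds at $s=0$ because $c\ge n^3$. Assume it for all $s\le t$.

*Step 1: the response is small.* Since $Z_\sigma$ is independent of $\bar\phi^s$, Gaussian integration by parts gives

$$
d\ge\langle\phi^sZ_\sigma\rangle=\sqrt\alpha\sum_{s',s''}R(s,s')B(s',s'')\langle\phi^{s''}\sigma\rangle\ge\frac{M^0\sqrt\alpha}{2}\sum_{s'}R(s,s').
$$

The last step uses Lemma 1 and $\langle\phi^{s''}\sigma\rangle\ge M^0-d\ge M^0/2$. The row sums of $R$ are thus at most $r=2d/(M^0\sqrt\alpha)\le1/2$. Those of $B-I$ are at most $2r$.

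*Step 2: the remainder is small.* We have $|m^s-\langle\bar\phi^s\rangle|\le d$ and $|Q(s,s')-\langle\bar\phi^s\bar\phi^{s'}\rangle|\le2d$. The standard deviation of $\zeta^s-\bar\zeta^s$ is at most $d$. Hence $e^s$ is the sum of two terms:

- one bounded in absolute value by $gd+2\alpha gr+2k_Ad$;
- a centered Gaussian variable with standard deviation at most $g\sqrt\alpha(2r+d)$.

Both bounds are below $e^{-c_1n/2}$. A union bound over $s\le t\le e^n$ gives

$$
\Pr\Big(\max_{s\le t}|e^s|>n^{-2}\Big)\le2(e^n+1)\exp\Big(-\frac{e^{c_1n}}{8n^4}\Big)\le e^{-n^2}.
$$

*Step 3: the output remains close to the reference.* In each setting there are a constant $c_2>0$ and an event $\mathcal G$ with exponentially small complement, such that $\mathcal G$ and the bound of Step 2 imply $\bar\phi^{t+1}x^{t+1}\ge c_2$.

- *Theorem 2.* Let $\bar x^0=\sigma$ and $\bar x^{s+1}=\nu\bar x^s+\gamma g\langle\bar\phi^s\rangle$. For $\sigma=-1$ and $s\le t_1$, this gives $\bar x^s=gM^0-\nu^s(1+gM^0)$. The hypothesis of the theorem ensures that $2c_2:=\inf_{s,\sigma}\bar\phi^s\bar x^s>0$. Take $\mathcal G=\{g\sqrt\alpha\max(|Z_\sigma|,|Z_1|)\le c_2/2\}$. Then $|x^{t+1}-\bar x^{t+1}|\le c_2/2+k_A+n^{-2}\le c_2$.
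- *Theorem 3.* The field $h^t=h$ is constant in time. Take $\mathcal G=\{\sigma=1,\ h\ge g/2\}$. By induction, $p^s\ge0$ and $x^s\ge\min(1,g/4)$.
- *Theorem 4.* The field is again constant. Take $\mathcal G=\{|h|\le k_A/2\}$, and apply part 1 of Lemma 2 with $\Delta=k_A/2$.

Neither $c_2$ nor $\mathcal G$ depends on $t$ or $c_1$. We may therefore choose $c_1$ so that $\Pr(\mathcal G^c)\le e^{-3c_1n}$. Then

$$
\langle(\phi^{t+1}-\bar\phi^{t+1})^2\rangle\le4e^{-3c_1n}+4e^{-n^2}+4e^{-4cc_2}\le d^2 .
$$

This closes the induction, and Step 2 gives the lemma. ∎

## Appendix D: Evaluation of the Error Rates

### 1. Proof of Theorem 2

For $t\ge t_1$, the field in Eq. (C1) is $h=g(1+\sqrt\alpha Z_1)$. Write $Z_\sigma=M^0Z_1+\sqrt{1-(M^0)^2}\,Z'$, with $Z'$ standard normal and independent of $Z_1$. For $t<t_1$,

$$
h^t=M^0h+g\sqrt{\alpha[1-(M^0)^2]}\,Z'.
$$

Outside an event of probability $2e^{-n^2}$, we have $\max_t|e^t|\le n^{-2}$ and $|x^{t_1}|\le n^2$. Fix a small $\Delta>0$.

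Suppose first that $|h|>(\kappa+\Delta)g\alpha$. Since $|p^t|\le1$ and $\nu^{T-t_1}n^2=o(\alpha)$, Eq. (C1) gives $\operatorname{sign}x^T=\operatorname{sign}h$.

Suppose next that $|h|<(\kappa-\Delta)g\alpha$ and $|Z'|\le n^{1/4}$. Choose a constant $t_2>t_1$ with $\kappa\rho^{t_2-t_1}\le\Delta/2$. All drives are $o(1)$, so $\sigma x^t=\nu^t+o(1)\ge n^{-2}$ for $t\le t_2$. If $\sigma x^s\ge n^{-2}$ up to some time $t\ge t_2$, then

$$
\sigma p^t\ge(1-\rho^{t-t_1})(1-2e^{-2n}),\qquad \sigma(h+k_Ap^t+e^t)\ge\tfrac12\Delta g\alpha-o(\alpha)\ge n^{-2}.
$$

The inequality $\sigma x^t\ge n^{-2}$ therefore persists, and $\operatorname{sign}x^T=\sigma$.

For fixed $u$, the Gaussian tail expansion gives $\Pr(h<ug\alpha)=[e^u+o(1)]\Phi(-\alpha^{-1/2})$. The event $|Z'|>n^{1/4}$ is independent of $h$ and has vanishing probability. Letting $n\to\infty$ and then $\Delta\to0$, we find

$$
\frac{\delta^T}{\Phi(-\alpha^{-1/2})}\to e^{-\kappa}+\epsilon(e^\kappa-e^{-\kappa})=\cosh\kappa-M^0\sinh\kappa .\qquad ∎
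$$

### 2. Proof of Theorems 3 and 4

Here Eq. (C1) is Eq. (B1) with $h=g(M^0+\sqrt\alpha Z_\sigma)$, which is independent of $\sigma$. Lemmas 2 and 3, with $\Delta=n^{-3/2}$, give

$$
\begin{aligned}
\delta^T&\ge(1-\epsilon)\Pr(h\le-H_+-\Delta)+\epsilon\Pr(h\le H_--\Delta)-e^{-n^2},\\
\delta^T&\le(1-\epsilon)\Pr(h<-H_-+\Delta)+\epsilon\Pr(h<H_++\Delta)+e^{-n^2}.
\end{aligned} \tag{D1}
$$

In Theorem 3, we have $-2\alpha\ln\epsilon\to4\vartheta$ and $-2\alpha\ln\Pr(h<gu)\to(1-u)_+^2$. Substitution into Eq. (D1) gives the stated exponents.

In Theorem 4, we have $H_\pm=k_A$ and $h=g_0(M^0/\alpha+Z_\sigma/\sqrt\alpha)$. Shifting a threshold by $\Delta$ changes the Gaussian tails by a factor $1+O(n^{-1/2})$. Thus

$$
\epsilon-\delta^T=\big[\epsilon e^{\theta M^0}-(1-\epsilon)e^{-\theta M^0}+o(1)\big]\Phi(-\theta\sqrt\alpha),
$$

which is Eq. (18). ∎
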